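\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemdef}[theorem]{Lemma-Definition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\FF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fz}{\mathfrak z}
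\newcommand{\fX}{\mathfrak X}
\newcommand{\ham}{\mathfrak{ham}}
\newcommand{\tH}{\widetilde H}
\newcommand{\tfh}{\tilde{\mathfrak h}}
\newcommand{\tfr}{\tilde{\mathfrak r}}
\newcommand{\ph}{\varphi}

\begin{document}

\title[Degeneracy loci of Poisson structures]{Degeneracy loci of holomorphic Poisson structures on projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bondal's conjecture predicts that a Poisson structure on a Fano manifold has rank at most $2k$ along a subvariety of dimension at least $2k+1$. We prove it on $\PP^n$, for all $n$ and $k$, for every Poisson structure without a non-nilpotent Hamiltonian symmetry. This covers all Poisson structures on $\PP^n$ that are not invariant under a non-trivial $\CC^*$-action, all those whose rank does not drop along a hypersurface, and all limits of these.
\end{abstract}
\maketitle

\section{Introduction and statements of main results}

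\subsection{Introduction}
Holomorphic Poisson structures on flag varieties are most often studied through a group action. J.-H. Lu and V. Mouquin \cite{LM} attach one to every quasitriangular $r$-matrix and every product of flag varieties. For the standard $r$-matrix they compute the ranks of all the symplectic leaves \cite{LM2}; see also \cite{CMY}. The projective space $\PP^n$ is a flag variety with many further Poisson structures, such as the elliptic ones of Feigin and Odesskii (see \cite{GP}). This paper asks how the rank of an \emph{arbitrary} Poisson structure on $\PP^n$ has to drop.

For a holomorphic Poisson structure $\pi$ on a complex manifold, let $D_{2k}=D_{2k}(\pi)$ be the set of points at which $\pi$ has rank at most $2k$.

\begin{conjecture}[Bondal \cite{Bondal}]\label{conj}
If $\pi$ is a Poisson structure on a connected Fano manifold of dimension $n$, then $\dim D_{2k}\ge 2k+1$ whenever $0\le 2k<n$.
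\end{conjecture}

The bound for the largest proper degeneracy locus is due to Polishchuk \cite{Pol} and Beauville \cite{Beau}. The submaximal locus was treated by Gualtieri and Pym \cite{GP} for even $n$, and by Druel, Pereira, Pym and Touzet \cite{DPPT} for odd $n$. Together these results prove the conjecture for $n\le5$. Aza \cite{Aza} obtains the predicted dimension for at least half of the degeneracy loci.

\subsection{Main results}
We identify holomorphic vector fields on $\PP^n$ with traceless matrices of size $n+1$.

\begin{definition}
Let $\pi$ be a Poisson structure on $\PP^n$, and let $U_\pi$ be the open set on which its rank is maximal. A \emph{Hamiltonian symmetry} of $\pi$ is a holomorphic vector field on $\PP^n$ that equals $\pi^\#(ds)$ for some regular algebraic function $s$ on $U_\pi$. The Hamiltonian symmetries form a Lie subalgebra $\ham(\pi)\subset\mathfrak{sl}_{n+1}$.
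\end{definition}

Following \cite{GP}, a closed subvariety is called a \emph{strong Poisson subvariety} if every locally defined Poisson vector field is tangent to it. Examples are $\PP^n$, the loci $D_{2j}$, and their irreducible components and singular loci.

\begin{theorem}\label{thA}
Let $\pi$ be a Poisson structure on $\PP^n$ such that every element of $\ham(\pi)$ is nilpotent. Then Conjecture \ref{conj} holds for $\pi$. More generally,
\[
\dim (Z\cap D_{2k})\ge 2k+1
\]
for every $k\ge0$ and every strong Poisson subvariety $Z\not\subset D_{2k}$.
\end{theorem}

\begin{corollary}\label{corA}
Conjecture \ref{conj} holds for a Poisson structure $\pi$ on $\PP^n$ in each of the following cases:

1) ${\rm Aut}(\PP^n,\pi)$ has no subgroup isomorphic to $\CC^*$, for instance because it is finite;

2) $\PP^n\setminus U_\pi$ has codimension at least two;

3) $\pi$ is generically symplectic and its degeneracy divisor is reduced;

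4) $\pi$ is a limit of Poisson structures satisfying the hypothesis of Theorem \ref{thA}.
\end{corollary}

Nothing is assumed in Theorem \ref{thA} about the singularities of $\pi$ or the algebraicity of its leaves. We have not been able to remove the hypothesis on $\ham(\pi)$, so the conjecture on $\PP^n$ is not settled in full. The following statement, of which Theorem \ref{thA} is an immediate consequence, describes what a counterexample would have to look like (see also Remark \ref{re-left}).

\begin{theorem}\label{thB}
Let $\pi$ be any Poisson structure on $\PP^n$. Let $Z\not\subset D_{2k}$ be a strong Poisson subvariety with $\dim(Z\cap D_{2k})\le2k$. Then some point of $Z\setminus D_{2k}$ is an eigenline, with eigenvalue $1$, of an element of $\ham(\pi)$.
\end{theorem}

\subsection{Outline of the proof}
Take a minimal stratum $Y\subset Z\setminus D_{2k}$, and let $q$ be the codimension of its symplectic leaves. Since its boundary is small, $Y$ contains a projective manifold $W$ of dimension $q+1$. If the modular vector field is tangent to the leaves, this contradicts Bott's vanishing theorem \cite{Bott}. That is the argument of \cite{Pol, GP}, and the difficulty lies in the case where the modular vector field is transverse.

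In \S\ref{s-frames} we construct a principal bundle $P$ of formal frames along $Y$ and its Lie algebra $\fp$ of formal Poisson vector fields. This is a version of Malgrange's Galois groupoid \cite{Mal, CD}. In \S\ref{s-rat} we use the vanishing theorems of Bott and Kodaira on $W$ to show that every element of $\fp$ is a rational vector field up to a Hamiltonian one. The model for this step is the work of Hartshorne \cite{Har} and Ogus \cite{Ogus} on formal neighborhoods in projective space. In \S\ref{s-form} we deduce that the leafwise symplectic form extends to a closed $2$-form on $P$. The hard Lefschetz theorem on $W$ then forces a certain $1$-form to be exact, and in \S\ref{s-proof} this produces the Hamiltonian symmetry.

\subsection{Notation}\label{s-not}
Varieties are complex. The dimension of a variety is the largest dimension of a component, and $\dim\emptyset=-1$. Let $V=\CC^{n+1}$, with linear coordinates $z$ and Euler vector field $E$, and let $\PP^n$ be the space of lines in $V$. For $Y\subset\PP^n$, let $\widehat Y\subset V\setminus0$ be the cone over $Y$. Functions of weight $d$ on $\widehat Y$ are sections of $\OO(d)$ on $Y$.

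Spaces of formal power series carry the adic topology. Their closed subspaces are duals of discrete vector spaces. Hence continuous linear maps between such subspaces have closed images and are open onto their images, and closed subspaces have closed complements. These facts will be used freely.

\section{Review on quadratic Poisson structures, and the set-up}

\subsection{Quadratic lifts}\label{s-lift}
By \cite{Bondal} and \cite[Theorem 12.1]{Pol}, every Poisson structure $\pi$ on $\PP^n$ is the projection of a quadratic Poisson structure $\Pi$ on $V$ that is \emph{unimodular}. This means that all the Hamiltonian vector fields $X_F=\Pi^\#(dF)=\{F,\cdot\}$ have divergence zero. One has $L_E\Pi=0$, and $[w,X_F]=X_{wF}$ for every vector field $w$ preserving $\Pi$.

Assume $\pi\ne0$, let $2\rho$ be the generic rank of $\Pi$, and let the homogeneous polynomial $\Delta$ be a greatest common divisor of the coefficients of $\Pi^\rho$. The divergence of $E\wedge\Pi^\rho$ is $\pm(n+1)\Pi^\rho$, so $E\wedge\Pi^\rho\neq0$. Thus $\pi$ also has generic rank $2\rho$, and
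\begin{equation}\label{eq-Delta}
\Delta\ \text{has no zeros on}\ U_\pi .
\end{equation}

Over a Zariski open subset of $\PP^n$, we call \emph{admissible} the vector fields $X_f$, with $f$ regular of weight $0$, and $X_{\log\ell}=X_\ell/\ell$, with $\ell$ a non-vanishing linear function. They preserve $E$ and $\Pi$, so they project to Poisson vector fields of $\pi$. At each point they span the image of $\Pi^\#$. A subset of $V\setminus 0$ is called \emph{stable} if it is preserved by $\CC^*$ and by the local flows of the admissible vector fields. Equivalently, it is a conical union of symplectic leaves of $\Pi$. Zariski closures, irreducible components and singular loci inherit stability.

\subsection{A minimal stratum}\label{s-Y}
\begin{assumption}
Until the end of \S\ref{s-pfB}, we fix $\pi$, $k$ and $Z$ as in Theorem \ref{thB}.
\end{assumption}

The cones over $Z$ and over all the $D_{2j}$ are stable. Choose $Y$ minimal among the non-empty closed subsets of $Z\setminus D_{2k}$ with stable cone. By minimality, $Y$ is smooth and irreducible, and $\pi$ has constant rank $2r\ge2k+2$ on $Y$. Let $\FF\subset TY$ be the image of $\pi^\#$, and put
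\[
q=\dim Y-2r .
\]
A general linear subspace $\Lambda\subset\PP^n$ of codimension $2r-1\ge 2k+1$ misses $Z\cap D_{2k}$, which contains $\overline Y\setminus Y$. Hence $Y\cap\Lambda$ is a projective manifold of dimension $q+1$.

\section{The frame bundle of a minimal stratum}\label{s-frames}

\subsection{The construction}
A \emph{frame} at $y\in V$ is an isomorphism $\ph$ from the formal neighborhood of $0$ in $\CC^{n+1}$ to that of $y$ in $V$. For $l\ge1$, the $l$-jets of frames at points of $\widehat Y$ form a principal bundle ${\rm Fr}_l\to\widehat Y$ under an algebraic group $\Gamma_l$. The group $\CC^*$ and the admissible flows act on ${\rm Fr}_l$ by composition on the left, commuting with $\Gamma_l$. So it makes sense to speak of stable subsets of ${\rm Fr}_l$.

\begin{lemdef}\label{ld-P}
There are minimal non-empty closed stable subsets $P_l\subset{\rm Fr}_l$ such that $P_{l+1}$ maps onto $P_l$. Each $P_l$ is irreducible and is a principal bundle over $\widehat Y$ under an algebraic subgroup $H_l\subset\Gamma_l$. We set $P=\varprojlim P_l$.
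\end{lemdef}

\begin{proof}
Any minimal $P_l$ is smooth and irreducible. For $\gamma\in\Gamma_l$, the set $P_l\gamma$ is again minimal, so it equals $P_l$ or is disjoint from it. The non-empty fibers of $P_l\to\widehat Y$ are therefore orbits of the stabilizer $H_l$ of $P_l$.

The image of $P_l$ in $\widehat Y$ is constructible and stable, so it contains a dense open set by the minimality of $Y$. Its complement is then stable and not dense, hence empty. Thus $P_l/H_l\to\widehat Y$ is a bijective morphism onto a smooth variety, and so is an isomorphism.

Now choose $P_{l+1}$ inside the preimage of $P_l$. Its image in ${\rm Fr}_l$ is a principal subbundle, hence closed, and it is stable. So it equals $P_l$.
\end{proof}

Regular functions and forms on $P$ are by definition pulled back from some $P_l$, and topological arguments on $P$ are carried out on $P_l$ with $l$ large. Minimality, applied to level sets, gives the following principle.
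\begin{equation}\label{eq-const}
\begin{minipage}{0.82\textwidth}
\emph{A morphism on $P_l$ that is invariant under $\CC^*$ and under the admissible flows is constant.}
\end{minipage}
\end{equation}

The kernel of $\varprojlim H_l\to H_1$ is pro-unipotent, so the identity component $H$ of $\varprojlim H_l$ has finite index. Put
\[
\tH=\CC^*\times H,\qquad Y'=P/\tH .
\]
Then $Y'\to Y$ is a connected finite \'etale cover. Let $W\subset Y'$ be the preimage of a general $\Lambda$ as in \S\ref{s-Y}. By Bertini's theorems, $W$ is a connected projective manifold of dimension $q+1$. The class $x=c_1(\OO(1))\in H^2(W,\CC)$ is ample.

Fix a frame $\ph_0\in P$ over a point of $W$, based at $o\in\widehat Y$. Use it to identify the source of all frames with the formal neighborhood of $o$, so that $\ph_0={\rm id}$. By \eqref{eq-const},
\[
\ph^*E=E\quad\text{and}\quad\ph^*\Pi=\Pi,\qquad \ph\in P .
\]
The polynomial $\Delta$ remains a greatest common divisor of the coefficients of $\Pi^\rho$ in every completed local ring of $V$. Hence $\ph^*\Delta/\Delta$ is a unit, and frames in $P$ preserve the order of poles along $\Delta=0$.

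\subsection{The Lie algebra $\fp$}
Let $\hO$ and $\fw$ be the spaces of formal functions and formal vector fields at $o$. Each $w\in\fw$ defines a vector field $\partial_w$ on the space of all frames of $V$, by the variation $\ph\circ({\rm id}+\epsilon w)$. For a tensor field $S$ on $V$ and $u,w\in\fw$,
\begin{equation}\label{eq-partial}
\partial_w(\ph^*S)=L_w\ph^*S,\qquad[\partial_u,\partial_w]=-\partial_{[u,w]}.
\end{equation}
The map $w\mapsto\partial_w$ identifies the tangent space of $P_l$ at the $l$-jet of $\ph$ with a space of $l$-jets of elements of $\fw$. This defines a morphism from $P_{l+1}$ to a Grassmannian, which is constant by \eqref{eq-const}. So there is a closed subspace $\fp\subset\fw$ with
\[
T_\ph P=\{\partial_w:\ w\in\fp\}\qquad\text{for all }\ph\in P.
\]
It is preserved by $H$. By \eqref{eq-partial}, it is a Lie subalgebra and its elements preserve $E$ and $\Pi$. The generator of $\CC^*$ is $\partial_E$, and the Lie algebra of $\tH$ is
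\[
\tfh=\CC E\oplus\fh=\{w\in\fp:\ w(o)\in\CC E(o)\},\qquad \fh={\rm Lie}(H).
\]
A continuous cocycle of $\fp$ with values in $\CC$ defines a closed regular form on $P$, denoted by the same letter.

Since $\fp$ is closed and contains the germs of the admissible vector fields, it contains the closed ideals
\[
\fa'=\{X_F: F\in\hO,\ EF=0\}\ \subset\ \fa=\{X_F: F\in\hO,\ EF\in\CC\}.
\]
Put $\fa_0=\fa'\cap\tfh$. The $H$-modules $\fa'/\fa_0\subset\fp/\tfh$ give the vector bundles $\FF\subset TY'$. Here and below, $\CC^*$ acts trivially on $H$-modules when associated bundles are formed.

\subsection{Chern classes}
Choose a Levi decomposition $H=R\ltimes H_u$, with $R$ reductive and $H_u$ pro-unipotent, and let $\tfr=\CC E\oplus{\rm Lie}(R)$. Let
\[
\fX={\rm Hom}(\tH,\CC^*)\otimes\CC .
\]
Its elements can be viewed as characters of $\tfr$, or as characters of $\tfh$ vanishing on ${\rm Lie}(H_u)$. Also $\fX=H^1(\tH,\CC)$. Let $c:\fX\to H^2(W,\CC)$ be the linear map given by first Chern classes of associated line bundles. The projection $\chi:\tH\to\CC^*$ has $c(\chi)=\pm x$.

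\begin{lemma}\label{le-c}
Let $\xi\in\fX$.

1) If $\xi$ vanishes on $\fa_0$, then $c(\xi)^{q+1}=0$.

2) If there is a closed regular $1$-form $B$ on $P$ with $B(\partial_\tau)=\xi(\tau)$ for all $\tau\in\tfr$, then $c(\xi)=0$. This applies when $\xi$ is the restriction to $\tfr$ of a continuous character of $\fp$.

3) One has $\dim W\ge2$.
\end{lemma}

\begin{proof}
1) This is Bott's argument. Push out the Atiyah sequence of $P\to Y'$ along $\xi:\tfh\to\CC$. The result is an extension of $TY'$ by $\OO$ whose class in $H^1(Y',\Omega^1)$ restricts on $W$ to a fixed non-zero multiple of $c(\xi)$. The subspace $\fa'\subset\fp$ splits this extension over $\FF$. So the class comes from $H^1(Y',(TY'/\FF)^*)$. As $TY'/\FF$ has rank $q$, its $(q+1)$-st power is zero.

2) The class of $B$ restricts to $\xi$ on the fibers of $P|_W\to W$. So the transgression of $\xi$, which is proportional to $c(\xi)$, vanishes.

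3) Since $x^{q+1}\ne0$, part 1) shows that $\chi(\fa_0)\neq0$. So there is $f\in\hO$ with $Ef=0$ and $X_f(o)=E(o)$. Then $df(o)$ annihilates $\FF$ but not $X_{\log\ell}(o)$, which is tangent to $\widehat Y$. Hence $q\ge1$.
\end{proof}

\section{Rationality of formal symmetries}\label{s-rat}

Let $S$ be a formal $j$-vector field at $o$, $j\geq 0$, possibly with poles, such that $\Delta^NS$ has no poles. For $\ph\in P$ based at $y$, consider the Taylor coefficients at $y$ of $\Delta^N\ph_*S$ in the linear coordinates $z$. They are regular functions of $\ph$, and
\begin{equation}\label{eq-weight}
\text{those of order $l$ have $\CC^*$-weight}\ \ N\deg\Delta+j-l .
\end{equation}
This weight is negative for large $l$. All of \S\ref{s-rat} rests on this property of $\PP^n$.

\subsection{Invariant tensors}
\begin{lemma}\label{le-inv}
Fix $j$ and $N$. Let $\mathcal I$ be the space of all $S$ as above such that $L_ES=0$ and $L_uS=0$ for all $u\in\fa$. Then $\dim \mathcal I<\infty$. For every $S\in \mathcal I$, the tensor $\Delta^NS$ is polynomial, $\ph^*S=S$ for $\ph\in P$, and $L_wS=0$ for $w\in\fp$.
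\end{lemma}

\begin{proof}
Let $e=N\deg\Delta+j$. Let $\mathcal I^l\subset \mathcal I$ be the $H$-submodule on which $\Delta^NS$ vanishes to order at least $l$ at $o$. By \eqref{eq-weight}, leading Taylor coefficients embed the bundle on $W$ associated to $\mathcal I^l/\mathcal I^{l+1}$ as a subbundle of a direct sum of copies of $\OO(e-l)$. If $l>e$ and this bundle is non-zero, the dual of its determinant is ample. But $\fa_0$ acts trivially on $\mathcal I$, so this contradicts Lemma \ref{le-c} 1). Hence $\mathcal I^{e+1}=0$ and $\dim \mathcal I<\infty$.

The Taylor coefficients of order $l$ are now homomorphisms from a fixed vector bundle on $W$, the one associated to $\mathcal I$, to $\OO(e-l)$. They vanish for large $l$, so $\Delta^NS$ is polynomial.

The expression $L_{X_F}S$ is a differential operator in $F$ with rational coefficients. It vanishes at $o$ whenever $EF$ is constant, so all admissible vector fields preserve $S$. The remaining statements follow from \eqref{eq-const} and \eqref{eq-partial}.
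\end{proof}

Introduce the spaces $K\subset M^0\subset M$ by
\begin{gather*}
M^0=\{F\in\hO[1/\Delta]: EF=0\},\qquad K=\{F\in M^0: X_F=0\},\\
M=\{F\in\hO[1/\Delta]: EF\in K\}.
\end{gather*}
A subscript $N$ denotes intersection with $\Delta^{-N}\hO$. By Lemma \ref{le-inv}, $\Delta^NK_N$ consists of homogeneous polynomials of degree $N\deg\Delta$. Moreover, the elements of $K$ are fixed by all $\ph\in P$ and killed by $\fp$.

Consider the closed $H$-submodules $\fp'\subset\fp_t\subset\fp$ given by
\[
\fp_t=\{w\in\fp: w\wedge\Pi^\rho=0\},\qquad \fp'=\fp\cap\{X_F:F\in M^0_1\}.
\]

\begin{lemma}\label{le-comm}
The Lie algebra $\fp/\fp_t$ is finite dimensional and abelian, and $[\fp_t,\fp_t]\subset\fp'$.
\end{lemma}

\begin{proof}
For $w\in\fp$ and $u\in\fa$, the field $[u,w]$ is Hamiltonian. So $L_u(w\wedge\Pi^\rho)=0$, and Lemma \ref{le-inv} applies to $w\wedge\Pi^\rho$. It gives $\dim\fp/\fp_t<\infty$ and $[\fp,\fp]\subset\fp_t$.

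Let $w,w'\in\fp_t$. Over the fraction field of $\hO$, both lie in the image of $\Pi^\#$. Write $w'=\Pi^\#\alpha$. Since $w'$ preserves $\Pi$, the form $d\alpha$ vanishes on the image of $\Pi^\#$. Hence
\[
[w,w']=\Pi^\#(L_w\alpha)=X_{\alpha(w)} .
\]
Moreover, $\alpha(w)\Pi^\rho=\pm\rho\, w\wedge w'\wedge\Pi^{\rho-1}$. The right side is $E$-invariant and has no poles. By the definition of $\Delta$, it follows that $\alpha(w)\in M^0_1$.
\end{proof}

\subsection{Extending Hamiltonians}
For a subspace $\fb\subset\fw$, let $\fb_l$ be its image in the space of $l$-jets.

\begin{proposition}\label{pr-ext}
Let $\delta=1$ or $\delta=\Delta$, and let $\fb'\subset\fb\subset\fp$ be closed $H$-submodules. Assume that

a) every element of $\fb'$ is $X_F$ for some $F\in\delta^{-1}\hO$ with $EF=0$;

b) for every $l$, each composition factor of $\fb_l/\fb'_l$ is a character $\xi$ with $c(\xi)=0$.

\noindent
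Then every $w\in\fb$ can be written as $w=\zeta+X_F$, where $\delta^2\zeta$ is polynomial, $[E,\zeta]=0$, $F\in\delta^{-1}\hO$, and $EF\in K$.
\end{proposition}

\begin{proof}
By a \emph{coefficient of weight $d$} on $\fb$ we mean a homomorphism to $\OO(d)$ from the bundle on $W$ associated to some $\fb_l$. We regard it as a function $T(\ph,w)$ on $P|_W\times\fb$, and use the same term for $\fb'$.

Let $\mathcal Q_l$ be the bundle associated to $\fb_l/\fb'_l$. By b), it is an iterated extension of numerically trivial line bundles. As $\dim W\ge2$, Kodaira's vanishing theorem gives ${\rm Hom}(\mathcal Q_l,\OO(d))={\rm Ext}^1(\mathcal Q_l,\OO(d))=0$ for $d<0$. Therefore
\begin{equation}\label{eq-unique}
\text{a coefficient of negative weight on $\fb'$ extends uniquely to $\fb$.}
\end{equation}

Let $m=\deg\delta$, and let $\ph\in P|_W$ be based at $y$. For $w=X_F\in\fb'$ as in a) and a multi-index $I$ with $|I|>m$, let $T_I(\ph,w)$ be the coefficient of $(z-y)^I$ in $\delta\,\ph_*F$. The function $F$ is determined by $w$ up to $K\cap\delta^{-1}\hO$, and this ambiguity changes $\delta\,\ph_*F$ by a polynomial of degree $m$. So $T_I$ is well defined. It depends only on a finite jet of $w$, because $F\mapsto X_F$ is open onto its image. Thus $T_I$ is a coefficient of weight $m-|I|<0$ on $\fb'$. Extend it to $\fb$ by \eqref{eq-unique}.

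For $w\in\fb$, define a formal function and a formal vector field at $y$ by
\[
\Phi=\sum_{|I|>m}T_I(\ph,w)(z-y)^I,\qquad
\Psi=\delta^2\ph_*w-\delta X_\Phi+\Phi X_\delta=\delta^2(\ph_*w-X_{\Phi/\delta}).
\]
The Taylor coefficients of order $l$ of $(E-m)\Phi$ and of $\Psi$ are coefficients on $\fb$, of weights $m-l$ and $2m+1-l$ respectively.

If $w=X_F\in\fb'$, then $\Phi$ differs from $\delta\,\ph_*F$ by a polynomial of degree at most $m$. In this case $(E-m)\Phi$ is a polynomial of degree at most $m$, and $\Psi$ is polynomial of degree at most $2m+1$ because $\Pi$ is quadratic. By the uniqueness in \eqref{eq-unique}, both statements hold for all $w\in\fb$.

Now take $\ph=\ph_0$. After adding to $\Phi$ a polynomial of degree less than $m$, we may assume that $g=(E-m)\Phi$ is homogeneous of degree $m$. Put $F=\Phi/\delta$ and $\zeta=w-X_F$. Then $\delta^2\zeta$ is polynomial, $EF=g/\delta$, and
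\[
0=[E,w]=[E,\zeta]+X_{g/\delta}.
\]
Decompose this equation into eigenvectors of $L_E$. The second term has eigenvalue $0$, and the first has no component with eigenvalue $0$. So both vanish.
\end{proof}

\begin{corollary}\label{co-p}
The conclusion of Proposition \ref{pr-ext} holds for $\fb=\fp$ and $\delta=\Delta$.
\end{corollary}

\begin{proof}
Take $\fb'=\fp'$. By Lemma \ref{le-comm}, the connected group $H$ acts trivially on $\fp/\fp_t$. On $\fp_t/\fp'$, the Lie algebra $\tfh$ acts through its image in the abelian Lie algebra $\fp/\fp_t$. So each composition factor in b) is a character that extends to a continuous character of $\fp$. Apply Lemma \ref{le-c} 2).
\end{proof}

\subsection{Rational Poisson vector fields}
\begin{lemma}\label{le-glob}
Let $\zeta$ be a vector field preserving $E$ and $\Pi$, with $\Delta^N\zeta$ polynomial.

1) One has $\ph^*\zeta=\zeta+X_{b(\ph)}$ for $\ph\in P$, where $b(\ph)\in M^0_N$ has coefficients that are regular $\CC^*$-invariant functions on $P$, and $b(\ph_0)=0$.

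2) If $\zeta=X_F$ at $o$ with $F\in M$, then $F\in\CC[V][1/\Delta]$ and $EF=0$.

\noindent
In particular, the kernel of $F\mapsto X_F$ on $M$ is $K$.
\end{lemma}

\begin{proof}
1) The map $\ph\mapsto\ph^*\zeta$ is $\CC^*$-invariant. Its derivative along an admissible field $X_f$, where $f$ may be $\log\ell$, is $-X_{\ph^*(\zeta f)}$. This lies in the closed subspace $\{X_b: b\in M^0_N\}$. By \eqref{eq-const}, $\ph^*\zeta$ is constant modulo this subspace. Take $b(\ph)$ in a fixed closed complement of $K_N$ in $M^0_N$.

2) Enlarge $N$ so that $F\in M_N$. The formal function $F_\ph=\ph_*(F+b(\ph))$ at $y$ satisfies $X_{F_\ph}=\zeta$ and $EF_\ph=EF$, where $EF\in K$ is viewed as a rational function. These two equations determine $F_\ph$ up to $K_N$. So the Taylor coefficients of $\Delta^NF_\ph$ of order greater than $N\deg\Delta$ are $H$-invariant. By \eqref{eq-weight}, they are sections of negative line bundles on $W$, and therefore vanish. At $\ph_0$ this says that $\Delta^NF$ is polynomial. As $EF$ has weight $0$, decomposing $F$ by weight gives $EF=0$.
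\end{proof}

\section{A closed two-form on the frame bundle}\label{s-form}

\subsection{Hamiltonians of commutators}
Let $X_M=\{X_F:F\in M\}$ and $\fq=\fp+X_M$. All elements of $\fq$ kill $K$. By Corollary \ref{co-p}, there are finitely many rational vector fields $\zeta_j$ as in Lemma \ref{le-glob} such that
\[
\fq=\Big(\bigoplus_j\CC\zeta_j\Big)\oplus X_M .
\]
Write $w\in\fq$ as
\[
w=\zeta_w+X_{F_w},\qquad \zeta_w=\sum_j\alpha_j(w)\zeta_j,
\]
where $F_w\in M$ is unique modulo $K$. For $w\in\fp$, Corollary \ref{co-p} allows us to take $F_w$ with a pole of bounded order. By \S\ref{s-not}, $\alpha_j(w)$ and $F_w$ modulo $K$ depend continuously on $w\in\fp$.

Differentiating Lemma \ref{le-glob} 1) at $\ph_0$ gives $[\fp,\zeta_j]\subset X_M$. Also $[X_M,\zeta_j]\subset X_M$, so $[\zeta_i,\zeta_j]\in X_M$. By Lemma \ref{le-glob} 2), $[\zeta_i,\zeta_j]=X_{g_{ij}}$ for rational functions $g_{ij}=-g_{ji}$ in $M^0$. Define a skew-symmetric bilinear map $G:\fq\times\fq\to M^0$ by
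\[
G(v,w)=\sum_{i,j}\alpha_i(v)\alpha_j(w)g_{ij}+\zeta_vF_w-\zeta_wF_v+\{F_v,F_w\}.
\]
It is well defined, and by construction
\begin{equation}\label{eq-G}
[v,w]=X_{G(v,w)},\qquad G(w,X_F)=wF,\qquad v,w\in\fq,\ F\in M .
\end{equation}

\begin{lemma}\label{le-cocycle}
For $u,v,w\in\fq$, one has
\[
G([u,v],w)+G([v,w],u)+G([w,u],v)=0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq-G}, the left side is $-\kappa(u,v,w)$, where
\[
\kappa(u,v,w)=uG(v,w)+vG(w,u)+wG(u,v).
\]
For $u=X_F$ we get $\kappa=\{F,G(v,w)\}+[v,w]F=0$. So $\kappa$ is an alternating form on $\fq/X_M$. Consider
\[
k_{ij}(\ph)=\ph^*g_{ij}-G(\ph^*\zeta_i,\ph^*\zeta_j).
\]
Both terms are Hamiltonians of $\ph^*[\zeta_i,\zeta_j]$, so $k_{ij}(\ph)\in K$. By \eqref{eq-partial} and \eqref{eq-G},
\[
\partial_uk_{ij}=\kappa(u,\ph^*\zeta_i,\ph^*\zeta_j)=\kappa(u,\zeta_i,\zeta_j),\qquad u\in\fp .
\]
This vanishes for $u\in\fa$, so $k_{ij}$ is invariant under the admissible flows. It is also $\CC^*$-invariant, hence constant by \eqref{eq-const}. So $\kappa(u,\zeta_i,\zeta_j)=0$ for all $u\in\fp$. Since $\fp$ maps onto $\fq/X_M$, we conclude that $\kappa=0$.
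\end{proof}

\subsection{The form $\Sigma$}
The functions to which $\lambda$ is applied below have poles of bounded order. Fix $N$ larger than this bound. The continuous dual of $\Delta^{-N}\hO$ is a rational $R$-module, and it maps onto that of $\hO$. As $R$ is reductive, there is an $R$-invariant continuous linear form
\[
\lambda:\Delta^{-N}\hO\longrightarrow\CC\qquad\text{with}\quad\lambda(F)=F(o)\ \text{for}\ F\in\hO .
\]
Thus $\lambda(\tau F)=\chi(\tau)\lambda(EF)$ for $\tau\in\tfr$. For $v,w\in\fp$ and $\tau\in\tfr$, set
\[
\Sigma(v,w)=\lambda G(v,w),\qquad\theta(w)=\lambda(EF_w),\qquad\psi_j(\tau)=\lambda G(\tau,\zeta_j).
\]
By Lemma \ref{le-cocycle}, $\Sigma$ is a continuous $2$-cocycle of $\fp$. By \eqref{eq-G}, $\theta$ and the $\alpha_j$ are continuous characters of $\fp$. So all of them are closed forms on $P$. Again by \eqref{eq-G},
\begin{equation}\label{eq-iota}
\Sigma(\tau,\cdot)=\sum_j\psi_j(\tau)\,\alpha_j+\chi(\tau)\,\theta,\qquad\tau\in\tfr .
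\end{equation}

\begin{lemma}\label{le-psi}
Each $\psi_j$ lies in $\fX$, and $c(\psi_j)=0$.
\end{lemma}

\begin{proof}
Write $\zeta=\ph^*\zeta_j=\zeta_j+X_{b(\ph)}$, and define a regular $1$-form $B$ on $P$ by $B(\partial_w)=\lambda G(w,\zeta)$. By \eqref{eq-partial} and Lemma \ref{le-cocycle},
\[
dB(\partial_u,\partial_v)=\lambda\big(G(v,[u,\zeta])-G(u,[v,\zeta])+G([u,v],\zeta)\big)=0 .
\]
For $\tau\in\tfr$ we have $B(\partial_\tau)=\psi_j(\tau)+\lambda(\tau b(\ph))=\psi_j(\tau)$, because $Eb(\ph)=0$. Since $B$ is closed, $\psi_j$ is a character of $\tfr$. Apply Lemma \ref{le-c} 2).
\end{proof}

\subsection{An application of the hard Lefschetz theorem}
Let $\fX_0=\ker c$. The center $\fz$ of $\tfr$ is dual to $\fX$. Let $\fz_0\subset\fz$ be the annihilator of $\fX_0$. By Lemmas \ref{le-c} 2) and \ref{le-psi},
\begin{equation}\label{eq-z0}
\alpha_j(\tau)=\theta(\tau)=\psi_j(\tau)=0,\qquad\tau\in\fz_0 .
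\end{equation}

\begin{proposition}\label{pr-HL}
For every $\tau\in\fz_0$, the closed $1$-form $\Sigma(\tau,\cdot)$ is exact on $P|_W$.
\end{proposition}

\begin{proof}
By \eqref{eq-iota} and \eqref{eq-z0}, $\Sigma(\tau,\cdot)=\chi(\tau)\theta$. So it suffices to show that $\theta$ is exact on $P|_W$.

As $\fX_0$ is defined over $\mathbb Q$, the space $\fz_0$ is the Lie algebra of a central subtorus $T$ of $\CC^*\times R$. Let $P'=(P|_W)/T$. By \eqref{eq-z0}, $\theta$ descends to $P'$. Let $A$ be the pull-back to $P|_W$ of a smooth connection form of type $(1,0)$ on the $\CC^*$-bundle $(P|_W)/H\to W$. Then $A(\partial_\tau)=\chi(\tau)$, and $dA$ is the pull-back of a form on $W$ representing a non-zero multiple of $x$.

The form $\Sigma-A\wedge\theta$ and its differential $-dA\wedge\theta$ are both annihilated by contraction with $\fz_0$. So $\Sigma-A\wedge\theta$ descends to $P'$, and
\begin{equation}\label{eq-xtheta}
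x\cup[\theta]=0\quad\text{in}\quad H^3(P',\CC).
\end{equation}

Let $H'=[R,R]H_u$ and $P''=(P|_W)/TH'$. The fibers of $P'\to P''$ are quotients of $H'$ by a finite subgroup, so they are connected and have $H^1=H^2=0$ over $\mathbb Q$. Hence $H^i(P'',\CC)\to H^i(P',\CC)$ is bijective for $i=1$ and injective for $i=3$. On the other hand, $P''\to W$ is a principal bundle under a torus whose characters span $\fX_0$, so its Chern classes vanish. By the Leray--Hirsch theorem,
\[
H^*(P'',\CC)\cong H^*(W,\CC)\otimes\wedge^*\fX_0
\]
as $H^*(W,\CC)$-modules.

Write $[\theta]=\theta_0+\xi$ with $\theta_0\in H^1(W,\CC)$ and $\xi\in\fX_0$. Then \eqref{eq-xtheta} gives $\xi=0$ and $x\cup\theta_0=0$. Since $\dim W\ge2$, the hard Lefschetz theorem gives $\theta_0=0$.
\end{proof}

\section{Proofs of the main results}\label{s-proof}

\subsection{Proof of Theorem \ref{thB}}\label{s-pfB}
\begin{lemma}\label{le-tau}
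There is $\tau\in\fz_0$ with $\chi(\tau)=1$ and $[\tau,\tfh]\subset\fa_0$.
\end{lemma}

\begin{proof}
The ideal $\mathfrak n=\{u\in\tfh:[u,\tfh]\subset\fa_0\}$ contains $\fa_0$. Let $\fX_1\subset\fX$ be its annihilator. By Lemma \ref{le-c} 1), $c(\xi)^{q+1}=0$ for all $\xi\in\fX_0+\fX_1$. As $x^{q+1}\ne0$, it follows that $\chi\notin\fX_0+\fX_1$. Choose $\tau\in\fz$ annihilated by $\fX_0+\fX_1$ and with $\chi(\tau)=1$.

The image of $\mathfrak n$ in $\tfh/{\rm Lie}(H_u)\cong\tfr$ is an ideal, so it is the sum of some simple factors and a subspace of $\fz$. That subspace is the annihilator of $\fX_1$. Hence $\tau\in\mathfrak n+{\rm Lie}(H_u)$. On every finite dimensional continuous quotient of the $H$-module $\tfh/\fa_0$, the element $\tau$ therefore acts both semisimply and nilpotently. So it acts by zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Let $\tau$ be as in Lemma \ref{le-tau}. Then $\fb=\fa'+\CC\tau$ is a closed $H$-submodule of $\fp$, and $H$ acts trivially on $\fb/\fa'$. Proposition \ref{pr-ext}, with $\delta=1$ and $\fb'=\fa'$, gives
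\[
\tau=\zeta+X_F,\qquad F\in\hO,\quad EF\in K_0=\CC.
\]
Here $\zeta$ is polynomial and commutes with $E$, so it is a \emph{linear} vector field on $V$.

By \eqref{eq-z0}, we also have $\tau=X_J$ with $J\in M$ and $\lambda(EJ)=0$. Thus $\zeta=X_s$ for $s=J-F$. By Lemma \ref{le-glob} 2), $s\in\CC[V][1/\Delta]$ and $Es=0$. It follows that $EF=EJ=\lambda(EJ)=0$. By \eqref{eq-Delta}, $s$ is a regular function on $U_\pi$, and $\zeta$ is traceless because $\Pi$ is unimodular. Hence $\zeta\in\ham(\pi)$. It remains to show that
\begin{equation}\label{eq-final}
\zeta(y)=E(y)\quad\text{for all }y\in\widehat Y .
\end{equation}

By Lemma \ref{le-glob} 1) with $N=0$, we can write
\[
\tau=\ph^*\zeta+X_{f_\ph},\qquad f_\ph=F-b(\ph)\in\hO,\quad Ef_\ph=0 .
\]
For $w\in\fp$, \eqref{eq-G} then gives
\[
-\Sigma(\tau,w)=\lambda(w\,\ph^*s)+(wf_\ph)(o).
\]
By \eqref{eq-partial}, the first term on the right is the differential of the regular function $\ph\mapsto\lambda(\ph^*s)$. So
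\[
\beta(\partial_w)=(wf_\ph)(o)
\]
defines a closed regular $1$-form $\beta$ on $P$, which is exact on $P|_W$ by Proposition \ref{pr-HL}. It vanishes on $\tfh$, because $Ef_\ph=0$. Hence $\beta$ descends to a closed holomorphic $1$-form on $Y'$. The fibers of $P|_W\to W$ are connected, so $\beta$ is exact on $W$.

As $\Lambda$ varies among general linear subspaces, the manifolds $W$ form a smooth proper family over a connected base. So $\beta$ is exact on each of them. Being holomorphic, it restricts to zero on each of them. Their tangent vectors are dense in $TY'$, and therefore $\beta=0$.

Take $w=X_h\in\fa$. Then $0=(X_hf_\ph)(o)=-(X_{f_\ph}h)(o)$. The differentials of the functions $h\in\hO$ with $Eh\in\CC$ span $T^*_oV$, so $X_{f_\ph}(o)=0$. Hence
\[
(\ph^*\zeta)(o)=\tau(o)=\chi(\tau)E(o)=E(o),\qquad\ph\in P .
\]
Since $\ph^*E=E$ and $P$ maps onto $\widehat Y$, this is \eqref{eq-final}.
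\end{proof}

\subsection{Proofs of Theorem \ref{thA} and Corollary \ref{corA}}
A matrix with eigenvalue $1$ is not nilpotent, so Theorem \ref{thB} gives the inequality in Theorem \ref{thA}. For Conjecture \ref{conj}, let $2k<n$. If $D_{2k}=\PP^n$ there is nothing to prove. Otherwise take $Z=\PP^n$.

We turn to Corollary \ref{corA}. In case 1), the identity component of the linear algebraic group ${\rm Aut}(\PP^n,\pi)$ is unipotent, and its Lie algebra contains $\ham(\pi)$. In case 2), regular functions on $U_\pi$ are constant, so $\ham(\pi)=0$. In case 3), the symplectic form has only simple poles. If $\pi^\#(ds)$ is holomorphic, then $ds$ has at most simple poles. So $s$ has no poles, and again $\ham(\pi)=0$. Case 4) follows because $\dim D_{2k}(\pi)$ is upper semicontinuous in $\pi$. \qed

\subsection{The remaining case}
\begin{example}
The hypothesis of Theorem \ref{thA} is not automatic. For a Lie algebra $\mathfrak g$, the linear Poisson structure on $\mathfrak g^*$ extends to $\PP(\mathfrak g^*\oplus\CC)$, and the coadjoint action consists of Hamiltonian symmetries. These are all nilpotent only when $\mathfrak g$ is nilpotent. Conjecture \ref{conj} nevertheless holds for every $\mathfrak g$, because the Poisson structure vanishes on the hyperplane at infinity. \hfill$\diamond$
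\end{example}

\begin{remark}\label{re-left}
Suppose that Conjecture \ref{conj} fails on $\PP^n$, with $n$ minimal. Let $\zeta$ be as in \S\ref{s-pfB}, and let $V_1$ be its generalized eigenspace for the eigenvalue $1$. Then $Y\subset\PP(V_1)$ by \eqref{eq-final}, and $V_1\ne V$ because $\zeta$ is traceless. If $\PP(V_1)$ were a Poisson submanifold, it would be a smaller counterexample. For $y\in V_1$, the bivector $\Pi(y)$ has weight $2$ under the semisimple part of $\zeta$. Hence $\zeta$ has eigenvalues $1$, $1+a$ and $1-a$ for some $a\ne0$. To prove the conjecture on all projective spaces, it remains to treat Poisson structures that have a Hamiltonian symmetry of this kind. \hfill$\diamond$
\end{remark}

\begin{thebibliography}{99}
\bibitem{Aza} D. Aza, \emph{A note on Bondal's conjecture}, arXiv:2604.07217.
\bibitem{Beau} A. Beauville, \emph{Holomorphic symplectic geometry: a problem list}, in: Complex and Differential Geometry, Springer Proc. Math. 8, Springer, 2011, 49--63.
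\bibitem{Bondal} A. Bondal, \emph{Non-commutative deformations and Poisson brackets on projective spaces}, preprint MPI/93-67, Max-Planck-Institut f\"ur Mathematik, 1993.
\bibitem{Bott} R. Bott, \emph{Lectures on characteristic classes and foliations}, Lecture Notes in Math. 279, Springer, 1972, 1--94.
\bibitem{CD} G. Casale and D. Davy, \emph{Specialisation of the Galois groupoid of a vector field}, arXiv:2004.09122.
\bibitem{CMY} \'E. Casbi, A. Masoomi and M. Yakimov, \emph{The Poisson degeneracy locus of a flag variety}, arXiv:2401.04833.
\bibitem{DPPT} S. Druel, J. V. Pereira, B. Pym and F. Touzet, \emph{Bondal's conjecture in dimension five}, arXiv:2606.03424.
\bibitem{GP} M. Gualtieri and B. Pym, \emph{Poisson modules and degeneracy loci}, Proc. Lond. Math. Soc. 107 (2013), 627--654.
\bibitem{Har} R. Hartshorne, \emph{Cohomological dimension of algebraic varieties}, Ann. of Math. 88 (1968), 403--450.
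\bibitem{LM} J.-H. Lu and V. Mouquin, \emph{Mixed product Poisson structures associated to Poisson Lie groups and Lie bialgebras}, Int. Math. Res. Not. 2017, no. 19, 5919--5976.
\bibitem{LM2} J.-H. Lu and V. Mouquin, \emph{On the $T$-leaves of some Poisson structures related to products of flag varieties}, Adv. Math. 306 (2017), 1209--1261.
\bibitem{Mal} B. Malgrange, \emph{Le groupo\"ide de Galois d'un feuilletage}, Monogr. Enseign. Math. 38 (2001), 465--501.
\bibitem{Ogus} A. Ogus, \emph{On the formal neighborhood of a subvariety of projective space}, Amer. J. Math. 97 (1975), 1085--1107.
\bibitem{Pol} A. Polishchuk, \emph{Algebraic geometry of Poisson brackets}, J. Math. Sci. 84 (1997), 1413--1444.
\end{thebibliography}

\end{document}
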